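\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\G}{\mathrm{G}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\X}{\mathrm{X}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}

\begin{document}

\title[Complex and CR-structures via a trace identity]
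{Invariant complex and CR-structures on compact Lie groups via a trace identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of Loeb, Manjar\'{\i}n and Nicolau says that the left-invariant
complex structures on a compact semisimple Lie group $\K$ all come from
holomorphic Abelian actions on a quasi-projective manifold attached to $\K$.
The same holds for left-invariant CR-structures of maximal dimension with a
transverse CR-action of $\R$.

We give a short proof of this theorem, valid for every compact connected Lie
group. The trace of a $2\times2$ block matrix produces a maximal torus and a
system of positive roots directly from the structure. The geometric assertions
then follow from a linear change of variables in the Iwasawa decomposition.
We also shorten the proof of the criterion that tells which two-sided Abelian
actions induce invariant structures.
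\end{abstract}

\maketitle

\section{Introduction}

Samelson \cite{Sam} and Wang \cite{Wang} constructed left-invariant complex
structures on the compact Lie groups of even dimension, and Pittie \cite{Pit}
showed that Samelson's construction gives all of them (see also \cite{Snow}).
In odd dimension the left-invariant CR-structures of maximal dimension were
classified by Charbonnel and Khalgui \cite{CK}. One of their two families
consists of the structures that admit an invariant transverse CR-action of
$\R$. Such a structure, together with the action, is called a normal almost
contact structure, or \emph{nacs}.

Loeb, Manjar\'{\i}n and Nicolau \cite{LMN} gave a geometric form to these
classifications. Let $\K$ be compact, connected and semisimple, with
complexification $\G$. The vectors of type $(0,1)$ of a left-invariant complex
structure or nacs form a subalgebra $\fl$ of the Lie algebra of $\G$. They
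prove that $\fl$ is solvable, that the corresponding subgroup $\LL$ is closed
and contains a maximal unipotent subgroup $\U$, and that $\G/\LL$ is $\K$ or
$\K\times\R$. It follows that the structure is induced by an action of
$\C^{\ell}$ on $\G/\U$. This is their main result, stated in Theorems 2.5, 2.8
and 3.4 of \cite{LMN}.

The proofs of the classification that we know all pass through a global
theorem. The one in \cite{LMN} uses the automorphism group of a compact complex
manifold, a homotopy sequence, the Levi decomposition, the conjugacy of maximal
compact subgroups and a Zariski density argument. Pittie obtains the solvability
of $\fl$ by a topological argument. Ni and Wallach \cite{NW} have recently
simplified this step by conjugating a compact form of a Levi factor of $\fl$
into $\K$. They then embed $\fl$ in a Borel subalgebra, count dimensions and
compare restrictions of roots. In the approach of Tits \cite{Tits}, the orbit
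of $\fl$ in a Grassmannian is a projective variety, so that the normalizer of
$\fl$ is parabolic. The case of nacs is deduced from Pittie's theorem in
\cite{BFFG}.

The purpose of this note is to replace these arguments by linear algebra. Let
$e_1,\dots,e_n$ be an orthonormal basis of $\fl$ for an invariant Hermitian
product, and put
$$
Z=\sum_{j=1}^n\,[\,\overline{e_j},e_j\,].
$$
A single trace computation, applied twice, shows that the centralizer of $Z$ is
a Cartan subalgebra normalizing $\fl$, and that the root spaces contained in
$\fl$ are those on which $\ad Z$ is positive. Solvability is then a consequence
of the classification rather than a step towards it. The argument uses only the
root space decomposition, treats both parities at once, and does not need $\K$
to be semisimple. It occupies Section~2. In Section~3 we derive all the
assertions about $\LL$, $\G/\LL$ and the Abelian action from the Iwasawa
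decomposition.

The ingredients are classical. For a complex structure, $Z$ is dual, up to a
constant, to the linear form introduced by Koszul \cite{Kos}, whose differential
was used by Hano and Kobayashi \cite{HK} to fibre homogeneous complex
manifolds. It is also, up to a constant, the value at $\fl$ of the moment map of
the Grassmannian. Thus our argument can be seen as an infinitesimal version of
that of Tits, in the spirit of the work of Kostant and Sternberg \cite{KS} on
symplectic orbits. The trace computation is the familiar one which shows that
an invariant subspace of a normal matrix is invariant under its adjoint. Our
contribution is the proof obtained by putting these together. The actions and
the transversality conditions that we use are those of \cite{LMN}, but no result
of that paper is assumed.

In Section~4 we turn to the more general actions of \cite[Theorem~4.7]{LMN}, and
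decide by a direct computation when the induced structure is left-invariant.

\section{The subalgebra of an invariant structure}

Let $\K$ be a compact connected Lie group of dimension $2n$ or $2n+1$, with Lie
algebra $\fk$. On $\fg=\fk\otimes\C$ we write $x\mapsto\bar x$ for the
conjugation with respect to $\fk$, and we set
$$
x^*=-\bar x,\qquad p(x)=\tfrac12(x+x^*).
$$
Thus $p$ is the projection of $\fg$ onto $\ii\fk$ along $\fk$. We extend an
$\Ad$-invariant inner product on $\fk$ to a Hermitian product
$\langle\,,\rangle$ on $\fg$, linear in the first variable. The adjoint of
$\ad x$ is then $\ad x^*$.

A left-invariant CR-structure of maximal dimension on $\K$ is given by its space
$\fl$ of vectors of type $(0,1)$ at the identity. This is a complex subalgebra
of $\fg$ of dimension $n$ with $\fl\cap\fk=0$, or equivalently
$\fl\cap\bar\fl=0$. If $\dim\K=2n$ it is a complex structure, and we put
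$\xi=0$. If $\dim\K=2n+1$, a left-invariant nacs consists of such an $\fl$ and
of a left-invariant vector field $\xi\in\fk$ which preserves the CR-structure
and is transverse to it, that is, $[\xi,\fl]\subset\fl$ and
$\xi\notin\fl+\bar\fl$. Since $p(\fl)=\ii\fk\cap(\fl+\bar\fl)$, the last
condition means that $\ii\xi\notin\fk+\fl$.

In both cases, therefore, we are dealing with a complex subalgebra
$\fl\subset\fg$ and an element $\xi\in\fk$ such that
\begin{equation}\label{structure}
[\xi,\fl]\subset\fl\qquad\text{and}\qquad \fg=\fk\oplus\ii\R\xi\oplus\fl
\quad\text{as real vector spaces.}
\end{equation}
We call such a pair $(\fl,\xi)$ an \emph{invariant structure}, and we put
$\fl'=\fl+\C\xi$. In odd dimension $\fl\subset\fl'$ is the pair of subalgebras
by which a nacs is described in \cite{LMN}. From \eqref{structure} we get
\begin{equation}\label{span}
[\fl',\fl]\subset\fl,\qquad p(\fl')=\ii\fk,\qquad \fl'+\overline{\fl'}=\fg .
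\end{equation}

We recall the standard facts on roots that will be used (cf. \cite{Kn}). Let
$\ft$ be a maximal Abelian subalgebra of $\fk$ and $\fh=\ft\otimes\C$. Then
$\fg=\fh\oplus\bigoplus_{\alpha\in\Phi}\fg_\alpha$, where the roots $\alpha$ are
real on $\ii\ft$, each $\fg_\alpha$ is a line, and
$\overline{\fg_\alpha}=\fg_{-\alpha}$. For $0\neq x\in\fg_\alpha$ the elements
$x$, $x^*$, $[x,x^*]$ span a copy of $\mathfrak{sl}(2,\C)$, and $[x^*,[x^*,x]]$
is a non-zero multiple of $x^*$. An element of $\ii\ft$ on which no root
vanishes defines a system of positive roots. Given such a system we write
$\fu=\bigoplus_{\alpha>0}\fg_\alpha$. Then $\fb=\fh\oplus\fu$ is a Borel
subalgebra, it is the only one containing $\fu$, and
$$
[\fb,\fb]=\fu,\qquad \fb\cap\fk=\ft,\qquad \fg=\fk\oplus\ii\ft\oplus\fu .
$$

\begin{thm}\label{algebraic}
Let $(\fl,\xi)$ be an invariant structure on $\K$. There are a maximal Abelian
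subalgebra $\ft\subset\fk$ containing $\xi$ and a system of positive roots such
that $\fl=\fa\oplus\fu$, where $\fa=\fl\cap\fh$ satisfies
\begin{equation}\label{toral}
\fh=\ft\oplus\ii\R\xi\oplus\fa .
\end{equation}
In particular $\fl'=(\fl'\cap\fh)\oplus\fu$, the algebras $\fl$ and $\fl'$ are
solvable, and $\fb$ is the only Borel subalgebra containing $\fl$.

Conversely, for any choice of $\ft$ and of positive roots, if $\xi\in\ft$ and a
complex subspace $\fa\subset\fh$ satisfy \eqref{toral}, then
$(\fa\oplus\fu,\xi)$ is an invariant structure.
\end{thm}

The proof rests on the following lemma. Choose an orthonormal basis
$e_1,\dots,e_n$ of $\fl$ and put $Z=\sum_j[e_j,e_j^*]$. Since $Z^*=Z$, we have
$Z\in\ii\fk$. If $P$ is the orthogonal projection of $\fg$ onto $\fl$, then for
every $y\in\fg$
\begin{equation}\label{trace}
\langle y,Z\rangle=-\sum_j\langle y,[e_j^*,e_j]\rangle
=\sum_j\langle[y,e_j],e_j\rangle=\tr(P\circ\ad y).
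\end{equation}
In particular $Z$ does not depend on the basis.

\begin{lem}\label{key}
If $x\in\fg$ normalizes $\fl$, then $\langle[x,x^*],Z\rangle\geq0$, with
equality if and only if $x^*$ also normalizes $\fl$.
\end{lem}

\begin{proof}
With respect to $\fg=\fl\oplus\fl^\perp$ we have
$$
\ad x=\begin{pmatrix}A&B\\0&D\end{pmatrix},\qquad
\ad x^*=\begin{pmatrix}A^*&0\\B^*&D^*\end{pmatrix}.
$$
By \eqref{trace}, $\langle[x,x^*],Z\rangle$ is the trace of the upper left block
of the commutator of these matrices. Hence
$$
\langle[x,x^*],Z\rangle=\tr(AA^*+BB^*-A^*A)=\tr(BB^*).
$$
This is non-negative, and it vanishes exactly when $B^*=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{algebraic}]
The unitary automorphisms $\Ad(\exp s\xi)$, $s\in\R$, preserve $\fl$ and commute
with $*$. They therefore fix $Z$, and $[\xi,Z]=0$. Let $\ft$ be a maximal
Abelian subalgebra of $\fk$ containing $\xi$ and $\ii Z$.

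\smallskip
\emph{Step 1: $\fh$ normalizes $\fl$.}
Let $y\in\ii\ft$. By \eqref{span} we can write $y=x+x^*$ with $x\in\fl'$, and
$x$ normalizes $\fl$. Now $[x,x^*]=[x,y]$, so that
$$
\langle[x,x^*],Z\rangle=-\langle[y,x],Z\rangle=-\langle x,[y,Z]\rangle=0 .
$$
By the lemma $x^*$ normalizes $\fl$, and hence so does $y$. As $\ii\ft$ spans
$\fh$ over $\C$, the claim follows. Consequently
$$
\fl=\fa\oplus\bigoplus_{\alpha\in S}\fg_\alpha
$$
for some $S\subset\Phi$, where $\fa=\fl\cap\fh$. Since $\xi\in\fh$, the equality
$\fl'+\overline{\fl'}=\fg$ gives $\Phi=S\cup(-S)$.

\smallskip
\emph{Step 2: $S$ is a system of positive roots.}
Let $\alpha\in S$ and $0\neq x\in\fg_\alpha$. Then $x^*\notin\fl$, because
$\fl\cap\bar\fl=0$. So $[x^*,[x^*,x]]\notin\fl$, and $x^*$ does not normalize
$\fl$. By the lemma,
$$
0<\langle[x,x^*],Z\rangle=\langle x^*,[x^*,Z]\rangle=\alpha(Z)\,\|x^*\|^2 .
$$
As $\Phi=S\cup(-S)$, no root vanishes on $Z$, and
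$S=\{\alpha\in\Phi:\alpha(Z)>0\}$. This proves that $\fl=\fa\oplus\fu$.

\smallskip
Finally, consider any $\xi\in\ft$ and any complex subspace $\fa\subset\fh$, and
put $\fl=\fa\oplus\fu$. Since $[\fb,\fb]=\fu\subset\fl\subset\fb$, this is a
solvable subalgebra normalized by $\xi$. The direct sum decompositions in
\eqref{structure} and \eqref{toral} are equivalent, as both say that the
addition map from $\ii\R\xi\times\fa$ to $\fg/(\fk\oplus\fu)\cong\fh/\ft$ is
bijective. This gives \eqref{toral} and the converse. The remaining assertions
follow from $\fu\subset\fl\subset\fl'\subset\fb$.
\end{proof}

\begin{rem}
Step 1 uses only \eqref{span}. Taking $\fl=\fl'=\fv$ and $\xi=0$, it shows that
every subalgebra $\fv$ with $\fv+\bar\fv=\fg$ is normalized by a maximal torus
of $\K$. If $\fv\cap\bar\fv$ is a line, it cannot contain
$\fg_\alpha\oplus\fg_{-\alpha}$, and Step 2 applies as well. One recovers in
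this way the decomposition $\fv=(\fv\cap\fh)\oplus\fu$ of elliptic structures of
minimal rank, which Drei and Jahnke \cite{DJ} deduce from \cite{CK}.
\end{rem}

\section{Abelian actions and invariant structures}

Let $\G$ be the universal complexification of $\K$. Fix $\ft$ and a system of
positive roots, and let $\HH$ and $\U$ be the connected subgroups of $\G$ with
Lie algebras $\fh$ and $\fu$. The manifold $\X=\G/\U$ is quasi-projective, being
the quotient of a linear algebraic group by an algebraic subgroup
\cite[\S12]{Hum}. As $\HH$ normalizes $\U$, it acts holomorphically on $\X$ from
the right. We shall use the Iwasawa decomposition
\cite[Theorem~6.46 and Proposition~7.31]{Kn}, which states that
\begin{equation}\label{iwasawa}
\K\times\ii\ft\times\U\longrightarrow\G,\qquad (k,y,u)\longmapsto k\exp(y)\,u,
\end{equation}
is a diffeomorphism. In particular $\K$ is a submanifold of $\X$.

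If $\dim\K$ is even we write $\rank\K=2r$ and $\ell=r$. If it is odd we write
$\rank\K=2r+1$ and $\ell=r+1$, and we identify $\C^r$ with
$\{0\}\times\C^r\subset\C^\ell$. A holomorphic morphism
$\Lambda:\C^\ell\to\HH$ has the form $\exp\circ\Lambda^0$ with
$\Lambda^0:\C^\ell\to\fh$ linear, and it makes $\C^\ell$ act on $\X$ by
$z\cdot g\U=g\Lambda(z)\U$. We impose the transversality condition
\begin{equation}
p\circ\Lambda^0:\C^\ell\to\ii\ft\ \text{ is surjective, and is injective on }
\C^r. \tag{T}
\end{equation}
When $\HH$ is identified with $(\C^*)^{\rank\K}$ the map $p$ becomes the real
part, so (T) is condition (I) or (II) of \cite{LMN}, according to the parity.

Assume (T) and put $\fa=\Lambda^0(\C^r)$. In the even case put $\xi=0$. In the
odd case the kernel of $p\circ\Lambda^0$ is a real line not contained in $\C^r$.
We choose a generator $v$ of this line and put $\xi=\Lambda^0(v)\in\ft$. In both
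cases $\Lambda^0(\C^\ell)=\fa+\C\xi$, so $p(\fa)+\ii\R\xi=\ii\ft$. Counting
dimensions we obtain \eqref{toral}, with $\xi\neq0$ in the odd case. By
Theorem~\ref{algebraic} the pair $(\fl,\xi)$, with $\fl=\fa\oplus\fu$, is an
invariant structure. We say that it is \emph{associated} to $\Lambda$; the
choice of $v$ only affects the scale of $\xi$. The next theorem shows that it is
the structure which $\K$ inherits from the orbit space of the action.

\begin{thm}\label{main}
Let $\K$ be a compact connected Lie group, let $\Lambda:\C^\ell\to\HH$ satisfy
\emph{(T)}, and let $(\fl,\xi)$ be the associated invariant structure. Then
$\LL=\Lambda(\C^r)\,\U$ is a closed connected solvable subgroup of $\G$ with Lie
algebra $\fl$. The action of $\C^r$ on $\X$ is free and proper, its orbit space
is $\G/\LL$, and the map $j:\K\to\G/\LL$, $j(k)=k\LL$, is a CR-embedding.
Furthermore:
\begin{enumerate}[\bf (i)]
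\item if $\dim\K$ is even, $j$ is a biholomorphism;
\item if $\dim\K$ is odd, $(k,s)\mapsto k\exp(\ii s\xi)\LL$ is a diffeomorphism
of $\K\times\R$ onto $\G/\LL$. The action of $\C^{r+1}$ induces a holomorphic
vector field $\zeta$ on $\G/\LL$ whose real part restricts to $\xi$ on
$\K=\K\times\{0\}$ and whose imaginary part is transverse to $\K$.
\end{enumerate}
Conversely, every left-invariant complex structure or nacs on $\K$ is associated
to such a morphism $\Lambda$, for some choice of $\ft$ and of positive roots.
All the above conclusions therefore hold for it.
\end{thm}

\begin{proof}
For $\eta\in\R\xi$ and $z\in\C^r$ write $\ii\eta+\Lambda^0(z)=\tau+y$ with
$\tau\in\ft$ and $y\in\ii\ft$. By \eqref{toral}, the map $(\eta,z)\mapsto y$ is
a linear isomorphism of $\R\xi\times\C^r$ onto $\ii\ft$. Hence
$(k,\eta,z,u)\mapsto(k\exp\tau,y,u)$ is a diffeomorphism onto
$\K\times\ii\ft\times\U$. Composing it with \eqref{iwasawa} we see that
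$$
\Psi:\K\times\R\xi\times\C^r\times\U\longrightarrow\G,\qquad
\Psi(k,\eta,z,u)=k\exp(\ii\eta)\,\Lambda(z)\,u,
$$
is a diffeomorphism.

The set $\LL$ is a subgroup of the solvable group $\HH\U$, because $\HH$
normalizes $\U$. It is the image under $\Psi$ of
$\{e\}\times\{0\}\times\C^r\times\U$, so it is closed and connected and has Lie
algebra $\fl$. Dividing on the right by $\U$ and by $\LL$, we get
diffeomorphisms
$$
\K\times\R\xi\times\C^r\cong\X,\qquad \K\times\R\xi\cong\G/\LL .
$$
In the first of these $\C^r$ acts by translations on the last factor. So the
action is free and proper, with orbit space $\G/\LL$. The second shows that $j$
is an embedding, and a diffeomorphism in the even case.

The vectors of type $(0,1)$ for the structure that $j$ induces on $\K$ form the
kernel of the complex linear extension of $dj$. At the identity this extension
is the projection $\fg\to\fg/\fl$, whose kernel is $\fl$. As $j$ commutes with
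left translations by $\K$, the induced structure is the one defined by $\fl$.
Thus $j$ is a CR-embedding, and (i) is proved.

In the odd case the action of $\C v\subset\C^{r+1}$ on $\X$ commutes with that
of $\C^r$. It descends to the holomorphic flow
$w\cdot g\LL=g\exp(w\xi)\LL$ on $\G/\LL$. In the coordinates $(k,s)$, and with
$w=\theta+\ii\sigma$, this flow reads
$$
w\cdot(k,s)=(k\exp(\theta\xi),\,s+\sigma).
$$
The holomorphic vector field induced by
$2\,\partial/\partial w=\partial/\partial\theta-\ii\,\partial/\partial\sigma$ is
therefore $\zeta=\xi-\ii\,\partial/\partial s$. This proves (ii).

Conversely, let $(\fl,\xi)$ be an invariant structure, and take $\ft$, $\fu$ and
$\fa$ as in Theorem~\ref{algebraic}. By \eqref{toral} we have $\dim_\C\fa=r$.
Let $\Lambda^0$ map $\C^r$ isomorphically onto $\fa$ and, in the odd case, send
$v=(1,0,\dots,0)$ to $\xi$. Then \eqref{toral} gives (T), and $(\fl,\xi)$ is
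associated to $\Lambda=\exp\circ\Lambda^0$.
\end{proof}

\section{Two-sided actions and non-invariant structures}

From now on $\K$ is semisimple. Following \cite{LMN}, we let a holomorphic
morphism $(\Lambda_1,\Lambda_2):\C^\ell\to\HH\times\HH$ act on $\X$ by
$$
z\cdot g\U=\Lambda_1(z)\,g\,\Lambda_2(z)\,\U,
$$
and we assume that this action is locally free. For $k\in\K\subset\X$ let
$F_k\subset F'_k$ be the tangent spaces at $k$ to the orbits of $\C^r$ and of
$\C^\ell$. We call the action \emph{transverse} if $F_k\cap T_k\K=0$ for all
$k$ and if, in the odd case, the following two conditions also hold. First,
$F'_k\cap T_k\K$ is a real line for all $k$. Second, the real vector field $\xi$
generated by some non-zero vector $(\lambda,0,\dots,0)\in\C^{r+1}$ is tangent to
$\K$. These are the transversality conditions (III) and (IV) of \cite{LMN},
expressed on tangent spaces.

\begin{thm}
A transverse action induces a complex structure or a nacs on $\K$, according to
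the parity of $\dim\K$. This structure is left-invariant if and only if
$\Lambda_1$ is trivial.
\end{thm}

\begin{proof}
The orbits of $\C^r$ form a holomorphic foliation of $\X$, of codimension $n$ in
the even case and $n+1$ in the odd case. Since $F_k\cap T_k\K=0$, the projections
to the local leaf spaces identify $\K$ locally with an open set in the first
case and with a real hypersurface in the second. So $\K$ inherits a complex
structure or a CR-structure of maximal dimension. Its vectors of type $(0,1)$ at
$k$ form the kernel of the complex linear map $T_k\K\otimes\C\to T_k\X/F_k$.

In the odd case the flow of $\xi$ consists of biholomorphisms preserving $\K$
and the foliation, so it is a CR-action. Suppose that it fails to be transverse
to the CR-structure at $k$. Then $\ii\xi_k-f\in T_k\K$ for some $f\in F_k$,
where $\ii$ is the complex structure of $\X$. Since $F'_k=\C\xi_k\oplus F_k$,
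the vectors $\xi_k$ and $\ii\xi_k-f$ of $F'_k\cap T_k\K$ are independent over
$\R$, which is a contradiction. Thus we have a nacs.

Left translation by $k^{-1}$ identifies $T_k\K$ with $\fk$ and $T_k\X$ with
$\fg/\fu$. The value at $k$ of the vector field generated by $z\in\C^\ell$
becomes the class of
$$
Y_k(z)=\Ad(k^{-1})\Lambda_1^0(z)+\Lambda_2^0(z),
$$
where $\Lambda_1^0$ and $\Lambda_2^0$ are the differentials of $\Lambda_1$ and
$\Lambda_2$. The space of vectors of type $(0,1)$ at $k$ therefore becomes
$\fl_k=Y_k(\C^r)+\fu$. Moreover $\fl_k+\C\xi_k=Y_k(\C^\ell)+\fu$, where $\xi=0$
in the even case.

If $\Lambda_1$ is trivial then $Y_k$ does not depend on $k$. Neither do $\fl_k$
and $\xi_k$, since $\fk\cap\fu=0$, and the structure is left-invariant.
Conversely, if the structure is left-invariant then
$$
Y_k(\C^\ell)\subset Y_e(\C^\ell)+\fu\subset\fb\qquad\text{for all }k\in\K .
$$
Hence the image of $\Lambda_1^0$ lies in $\bigcap_{k\in\K}\Ad(k)\fb$. This
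complex subspace is stable under $\Ad(\K)$ and contained in $\fb$, so it is a
solvable ideal of the semisimple algebra $\fg$. It is therefore zero, and
$\Lambda_1$ is trivial.
\end{proof}

\end{document}
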